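\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\df}{def}

\title{Smooth Indecomposable Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension at least three, most convex bodies are smooth, strictly convex, and Minkowski indecomposable. Schneider has remarked that no concrete body with these three properties appears to be known. We supply such bodies in every dimension $n\geq3$, by proving that a strictly convex body with a cocompact discrete group of projective symmetries is indecomposable unless it is an ellipsoid. One example is cut out of a tetrahedron by a group generated by four integer reflections.

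The proof rests on a criterion for indecomposability which uses surface area in place of edges. We give two further applications of this criterion:
\begin{itemize}
\item the unit normal of an indecomposable body can have any modulus of continuity weaker than Lipschitz, which is sharp, and
\item most bodies of constant width are indecomposable, so the ball is a sum of two indecomposable bodies, as is every body of class $C^2_+$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{summand} of a convex body $K\subset\R^n$ is a compact convex set $L$ such that $K=L+M$ for some compact convex set $M$. The summand is \textbf{trivial} if $L=\lambda K+v$ with $\lambda\geq0$ and $v\in\R^n$. We say that $K$ is \textbf{indecomposable} if all of its summands are trivial.\footnote{In convex projective geometry the same word describes a set which is not a join. We never use it in that sense.} We call $K$ \textbf{smooth} if each boundary point lies on a unique supporting hyperplane, and \textbf{strictly convex} if its boundary contains no segment.

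The study of indecomposability goes back to Gale \cite{Gale}. In the plane, triangles are the only indecomposable bodies \cite{Silverman}. In dimension $n\geq3$ every simplicial polytope is indecomposable, and there are effective criteria for many other polytopes \cite{Shephard,McMullen,PP}. These criteria compare the edges of a summand with those of the polytope, so they say nothing about a strictly convex body. In the other direction, Sallee \cite{Sallee} showed that a sufficiently smooth piece of boundary makes a body decomposable.

Nevertheless, for $n\geq3$ most convex bodies, in the sense of Baire category, are smooth, strictly convex, and indecomposable. After deriving this fact, Schneider remarks that no concrete example appears to be known \cite[Section~3.2]{Schneider}. Our first result gives one. Let $W\subset\mathrm{GL}_4(\mathbb Z)$ be generated by the following four involutions, each of which changes a single coordinate:
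\begin{equation}\label{eq:moves}
x_1\mapsto 2x_2+x_4-x_1,\qquad x_2\mapsto x_1+x_3-x_2,\qquad x_3\mapsto x_2+x_4-x_3,\qquad x_4\mapsto x_1+x_3-x_4.
\end{equation}

\begin{theorem}(\ref{thm:example})
The set of all $x\in\R^4$ with $x_1+x_2+x_3+x_4=1$, such that $wx$ has nonnegative coordinates for every $w\in W$, is a smooth, strictly convex, indecomposable body of dimension three.
\end{theorem}

This is a special case of a rigidity theorem. A convex body is \textbf{divisible} if a discrete group of projective transformations preserves its interior and acts there with compact quotient. Kac--Vinberg \cite{KV} built the first inhomogeneous examples from reflection groups, and the body above comes from their method. By work of Johnson--Millson, Koszul, and Benoist \cite{JM,Koszul,BenI}, bending arithmetic hyperbolic manifolds gives smooth, strictly convex, divisible bodies other than ellipsoids in every dimension $n\geq2$; see \cite{Marquis} for a survey.

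\begin{theorem}(\ref{thm:divisible})\label{intro:div}
A strictly convex divisible body of dimension $n\geq3$ is decomposable if and only if it is an ellipsoid.
\end{theorem}

The proof has three steps. We first show that a nontrivial summand must fail to be infinitesimally homothetic to $K$ on a set of positive surface area. We then magnify small caps of $K$ near that set, and obtain a projective copy of $K$ which is the epigraph of a sum of two cylindrical convex functions. Finally, we show that the symmetries of $K$ rule out such a description.

We next determine how regular an indecomposable body can be. If the unit normal of $K$ is Lipschitz, then a ball is a summand of $K$ by Blaschke's rolling theorem (see \cite{Walther}), and $K$ is decomposable because the ball is. No weaker modulus of continuity has this effect.

\begin{theorem}(\ref{thm:regularity})
Let $n\geq3$ and suppose that $\omega(r)/r\to\infty$ as $r\to0$. Smooth, strictly convex, indecomposable bodies whose unit normal has local modulus of continuity $\omega$ are dense among the convex bodies in $\R^n$. In particular, an indecomposable body can be of class $C^{1,\alpha}$ for all $\alpha<1$.
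\end{theorem}

Every polytope is a finite sum of indecomposable sets, while the disc is not. The ball of dimension at least three turns out to need only two summands. Recall that a body is of class $C^2_+$ if its boundary is $C^2$ with positive Gauss curvature.

\begin{theorem}(\ref{thm:sum})
Let $n\geq3$. Most bodies of constant width in $\R^n$ are indecomposable, so the unit ball equals $K+(-K)$ for an indecomposable $K$. Every body of class $C^2_+$ is a sum of two indecomposable bodies.
\end{theorem}

The closest earlier results we know concern typical curvature, due to B\'ar\'any--Schneider \cite{BS}, and bodies which are extreme within the class of constant width, studied by Hynd \cite{Hynd}. Indecomposability is stronger than extremality, since it allows summands of arbitrary width.

\subsection*{Future work}
We do not treat divisible bodies which fail to be strictly convex. Our indecomposable bodies of constant width come from a category argument, and it would be interesting to find a concrete one.

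\section{Preliminaries}

Throughout, $n\geq3$ and $d=n-1$. A convex body is a compact convex set with nonempty interior. We write $h_K(u)=\max_{x\in K}\langle u,x\rangle$, and we use the Hausdorff metric on nonempty compact convex sets. The closed unit balls of $\R^n$ and $\R^d$ are $B$ and $B^d$.

\subsection{Summands and area measures}

\begin{lemma}\label{lem:limit}
Let $K_k\to K$ and let $L_k$ be a summand of $K_k$. After translating the $L_k$ and passing to a subsequence, $L_k$ converges to a summand of $K$.
\end{lemma}

\begin{proof}
Write $K_k=L_k+M_k$ with $0\in L_k$. Then $M_k\subseteq K_k$ and $L_k\subseteq K_k+(-K_k)$. Apply the Blaschke selection theorem to both sequences.
\end{proof}

The following facts are in \cite[Chapters 4, 5, 7, 8]{Schneider}. The \textbf{surface area measure} $S(K)$ assigns to a Borel set of unit vectors the area of the part of $\partial K$ with an outer normal in that set. It is weakly continuous in $K$, and by Minkowski's uniqueness theorem it determines a body up to translation. For $\tau>0$,
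\begin{equation}\label{eq:expand}
S(L+\tau K)=\sum_{j=0}^d\binom dj\tau^{d-j}S_j,
\end{equation}
where $S_j$ is the mixed area measure of $j$ copies of $L$ and $d-j$ copies of $K$. Mixed area measures are nonnegative and additive in each argument. The number $V_j=\frac1n\int h_K\,dS_j$ is the mixed volume of $j$ copies of $L$ and $n-j$ copies of $K$. Minkowski's quadratic inequality states that
\begin{equation}\label{eq:mink}
V_1^2\geq V_0V_2.
\end{equation}

The \textbf{Monge--Amp\`ere measure} of a convex function $f:\R^d\to\R$ is $\MA(f)(E)=\operatorname{vol}(\partial f(E))$. It is weakly continuous under locally uniform convergence \cite[Chapter 1]{Gut}. If $f(x)=h_M(x,1)$ for a body $M$, then $\partial f(x)$ is the projection to $\R^d$ of the face of $M$ with normal $(x,1)$. Consequently
\begin{equation}\label{eq:chart}
\MA(f)\text{ is the image of }u_n\,S(M)|_{\{u_n>0\}}\text{ under }u\mapsto(u_1,\dots,u_d)/u_n.
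\end{equation}

\subsection{Divisible cones}

Let $V=\R^{n+1}$. A closed convex cone in $V$ is \textbf{proper} if it has interior points and contains no line. We call it smooth, strictly convex, or divisible if its compact cross-sections have that property. Cones converge when their intersections with the unit ball do.

\begin{theorem}[Benoist \cite{Ben00,BenII,BenI}]\label{thm:benoist}
Let $C$ be a proper cone whose cross-section is divided by a discrete group $\Gamma$.
\begin{enumerate}
\item The dual cone is divisible.
\item $C$ is strictly convex if and only if it is smooth, if and only if $\Gamma$ is Gromov hyperbolic.
\item If $C$ is strictly convex and its cross-section is not an ellipsoid, then $\{\gamma\in\mathrm{SL}(V):\gamma C=C\}$ is Zariski dense in $\mathrm{SL}(V)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Benoist--Labourie \cite{BL}, Prasad \cite{Prasad}]\label{thm:lox}
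A Zariski dense subgroup of $\mathrm{SL}(V)$ contains an element with $n+1$ distinct positive eigenvalues.
\end{theorem}

Benz\'ecri proved that $\mathrm{PGL}(V)$ acts properly on pairs consisting of a properly convex open set and a point in it. We use the following standard consequence.

\begin{theorem}[Benz\'ecri \cite{Benz}; see \cite{Marquis}]\label{thm:benzecri}
Let $C$ be a divisible proper cone. A proper cone which is a limit of linearly isomorphic copies of $C$ is linearly isomorphic to $C$.
\end{theorem}

\section{An area criterion for indecomposability}

\subsection{The defect of a summand}

Let $L$ be a summand of a body $K$. Additivity and nonnegativity give $S_j\leq S_0=S(K)$. Hence $S_j=\rho_jS(K)$ for Borel functions $\rho_j$ with values in $[0,1]$, where $\rho_0=1$. For the trivial summand $\lambda K$ we have $\rho_j=\lambda^j$.

\begin{definition}
The \textbf{defect} of $L$ in $K$ is
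\[
\df(L,K)=\int\sum_{j=2}^d|\rho_j-\rho_1^j|\,dS(K).
\]
\end{definition}

Zero defect says that $L$ looks like a homothet of $K$ in almost every direction, with a ratio $\rho_1$ that may vary. Minkowski's inequality forces the ratio to be constant. We need this in a form which tolerates small errors.

\begin{proposition}[Area criterion]\label{prop:area}
Let $K_k\to K$ be convex bodies, let $L_k$ be a summand of $K_k$, and suppose $L_k\to L$. If $\df(L_k,K_k)\to0$, then $L$ is a trivial summand of $K$. In particular, a summand of defect zero is trivial.
\end{proposition}

\begin{proof}
Assume that the origin is interior to $K$. For large $k$ the functions $h_{K_k}$ are then bounded above and below on the sphere by fixed positive constants. Let $\rho_j$ and $V_j$ refer to the pair $(L_k,K_k)$, and put
\[
\pi_k=\frac{h_{K_k}S(K_k)}{nV_0},\qquad \lambda_k=\frac{V_1}{V_0}.
\]
Then $\pi_k$ is a probability measure and $\int\rho_1\,d\pi_k=\lambda_k$. By \eqref{eq:mink}, $\int\rho_2\,d\pi_k=V_2/V_0\leq\lambda_k^2$. Therefore
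\[
\int(\rho_1-\lambda_k)^2\,d\pi_k=\int\rho_1^2\,d\pi_k-\lambda_k^2\leq\int(\rho_1^2-\rho_2)\,d\pi_k\longrightarrow0.
\]
By continuity of mixed volumes, $\lambda_k$ converges to some $\lambda\in[0,1]$. Using the hypothesis again, we get $\int|\rho_j-\lambda^j|\,dS(K_k)\to0$ for every $j$. By \eqref{eq:expand} and weak continuity,
\[
S(L+K)=(1+\lambda)^dS(K)=S((1+\lambda)K).
\]
So $L+K$ is a translate of $(1+\lambda)K$, and $L$ is a translate of $\lambda K$.
\end{proof}

\subsection{Rounded simplicial polytopes}

\begin{lemma}\label{lem:rounded}
Let $P$ be a simplicial $n$-polytope and $K=P+bB$ with $b>0$. Every summand $L$ of $K$ satisfies
\[
\df(L,K)\leq d\,\bigl(\operatorname{area}(\partial K)-\operatorname{area}(\partial P)\bigr).
\]
\end{lemma}

\begin{proof}
Let $u$ be a facet normal of $P$. The face of $K$ in direction $u$ is a $d$-simplex $F$. The face of $L$ in direction $u$ is a summand of $F$, and hence a translate of some $\lambda F$. Thus $S(L+\tau K)(\{u\})=(\lambda+\tau)^dS(K)(\{u\})$, so $\rho_j(u)=\lambda^j$. The facet normals therefore contribute nothing to the defect, and their total $S(K)$-measure is $\operatorname{area}(\partial P)$.
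\end{proof}

\begin{theorem}\label{thm:regularity}
Suppose that $\omega(r)/r\to\infty$ as $r\to0^+$. Every convex body in $\R^n$ is a limit of smooth, strictly convex, indecomposable bodies $K$ whose outer unit normal $\nu$ satisfies
\[
|\nu(x)-\nu(x')|\leq\omega(|x-x'|)
\]
for all distinct and sufficiently close $x,x'\in\partial K$.
\end{theorem}

\begin{proof}
Put $b_j=2^{-j}$. Choose $r_j$ strictly decreasing to $0$ such that $\omega(r)\geq2^{j+1}r$ for $0<r\leq r_j$. For $j\geq j_0$ we construct simplicial polytopes $P_j$ with facets of diameter less than $1/j$, and nested closed Hausdorff balls $\mathcal B_j$ of radius $\epsilon_j$ about $K_j=P_j+b_jB$, such that:
\begin{enumerate}
\item no member of $\mathcal B_j$ has a boundary segment of length $1/j$;
\item each summand of a member of $\mathcal B_j$ is within $1/j$ of a summand of $K_j$;
\item $\epsilon_j\leq b_j/2$ and $20\epsilon_j/b_j\leq r_{j+1}^2$.
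\end{enumerate}

Any body can be approximated by simplicial polytopes with small facets: first approximate it by a strictly convex body, and then approximate that body closely. Take $j_0$ large and $P_{j_0}$ close to the given body. Given $P_j$, all three conditions hold for small $\epsilon_j$. For (1), note that a limit of boundary segments is a boundary segment, and that every boundary segment of $K_j$ is a translate of one in $\partial P_j$. For (2), use Lemma \ref{lem:limit}. Then take $P_{j+1}$ within $\epsilon_j/2$ of $P_j+b_{j+1}B$, and require $\epsilon_{j+1}\leq\epsilon_j/2$. This makes the balls nested.

Let $K=\lim K_j$. It lies in every $\mathcal B_j$, has interior points by (3), and is strictly convex by (1). By (2), each summand $L$ of $K$ is a limit of summands $L_j$ of $K_j$. Both $P_j$ and $K_j$ tend to $K$, so Lemma \ref{lem:rounded} gives $\df(L_j,K_j)\to0$. By Proposition \ref{prop:area}, $L$ is trivial.

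It remains to estimate the normals. Let $\nu$ be any outer unit normal at $x\in\partial K$, and let $c(x)$ be the point of $P_j$ nearest to $x$. Since $K\in\mathcal B_j$, we have $|x-c(x)|\leq b_j+\epsilon_j$ and $\langle x-c(x),\nu\rangle\geq b_j-\epsilon_j$. Hence
\[
|b_j\nu-(x-c(x))|^2\leq4b_j\epsilon_j+\epsilon_j^2\leq5b_j\epsilon_j.
\]
The map $x\mapsto x-c(x)$ is $1$-Lipschitz. So by (3), any normals $\nu,\nu'$ at $x,x'$ satisfy
\[
|\nu-\nu'|\leq2^j|x-x'|+r_{j+1}.
\]
Taking $x=x'$ and letting $j\to\infty$ shows that $K$ is smooth. If $r_{j+1}<|x-x'|\leq r_j$, the right side is at most $2^{j+1}|x-x'|\leq\omega(|x-x'|)$.
\end{proof}

\section{Rescalings}\label{sec:rescale}

In this section and the next, $K$ is a strictly convex divisible body which is not an ellipsoid. Write points of $V$ as $(y,z,s)\in\R^d\times\R\times\R$, and put
\[
o=(0,0,1),\qquad C=\{(y,z,s):s\geq h_K(y,z)\},\qquad h_0(x)=h_K(x,1).
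\]
The cone $C$ is linearly isomorphic to the dual of the cone over $K$. By Theorem \ref{thm:benoist}, $K$ is smooth, and $C$ is divisible, smooth, and strictly convex, with Zariski dense symmetry group. The function $h_0$ is $C^1$ and strictly convex.

The methods of this section are those of Benz\'ecri \cite{Benz} and Benoist \cite{BenQS} for convex domains, and of Caffarelli--Guti\'errez \cite{CG} for sections of convex functions. We include proofs of the forms we need.

\subsection{Models}

\begin{definition}
For a convex function $h:\R^d\to\R$, let $C(h)$ be the closure of $\{(zy,z,zs):z>0,\ s\geq h(y)\}$. We call $h$ a \textbf{model} if $C(h)$ is linearly isomorphic to $C$.
\end{definition}

A model is $C^1$ and strictly convex. It grows superlinearly along every ray, because the supporting hyperplane $\{z=0\}$ meets the strictly convex cone $C(h)$ only in $\R_{\geq0}o$.

Conversely, suppose that $C'$ is linearly isomorphic to $C$ and $o\in C'\subseteq\{z\geq0\}$. By smoothness, $\{z=0\}$ is the only supporting hyperplane through $o$. So the projection of the interior of $C'$ along $o$ is the whole half-space $\{z>0\}$. It follows that $C'=C(h)$ for a model $h$.

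For a $C^1$ function $f$, put
\[
D_f(x,y)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle.
\]
The \textbf{rescaling} of $f$ at $(x,t)$ by $A\in\mathrm{GL}_d(\R)$, where $t>0$, is the function
\[
\tilde f(y)=t^{-1}D_f(x,x+Ay).
\]
Rescaling is linear in $f$, preserves convexity, and takes models to models. For convex $f$,
\begin{equation}\label{eq:MAscale}
\MA(\tilde f)(E)=t^{-d}|\det A|\,\MA(f)(x+AE).
\end{equation}

Let $h$ be $C^1$ and strictly convex. Its \textbf{sections} $\Sec(x,t)=\{y:D_h(x,y)\leq t\}$ are compact convex neighborhoods of $x$. They shrink to $x$ as $t\to0$, locally uniformly in $x$. By John's theorem, for each $(x,t)$ we can choose $A$ so that
\begin{equation}\label{eq:john}
B^d\subseteq\{y:\tilde h(y)\leq1\text{ and }\tilde h(-y)\leq1\}\subseteq\sqrt d\,B^d.
\end{equation}
We call such a rescaling \textbf{normalized}. Since $x+AB^d\subseteq\Sec(x,t)$, we have $A\to0$ as $t\to0$.

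\begin{lemma}[Compactness]\label{lem:compact}
Suppose that the functions $h_k$ are either
\begin{enumerate}
\item normalized rescalings of a model, or
\item normalized rescalings of $h_0$ at $(x_k,t_k)$, with $x_k$ bounded and $t_k\to0$.
\end{enumerate}
Then a subsequence converges locally uniformly to a model $h$. Along it, the gradients converge locally uniformly and the sets $\{h_k\leq1\}$ are uniformly bounded.
\end{lemma}

\begin{proof}
In the first case put $C_k=C(h_k)$. In the second, let $p_k\in\partial K$ be the point with normal $(x_k,1)$, and put
\[
C_k=\{(y,z,s):t_ks\geq h_{K-p_k}(zx_k+A_ky,z)\}.
\]
In both cases $C_k$ is linearly isomorphic to $C$, we have $o\in C_k\subseteq\{s\geq0\}$, and the slice of $C_k$ at $z=1$ is the epigraph of $h_k$. Pass to a subsequence with $C_k\to C'$.

We claim that $C'\subseteq\{z\geq0\}$. This is clear in the first case. In the second, the points $p_k$ lie in a compact set of boundary points whose unique normals satisfy $u_n>0$. So there is $c>0$ with $h_{K-p_k}(u)\geq c|u|$ whenever $u_n\leq0$. Points of $C_k$ with $z\leq0$ therefore satisfy $c|z|\leq t_ks$, and the claim follows.

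By \eqref{eq:john}, $h_k(y)\leq|y|$ on $B^d$, so $(0,1,1)$ is interior to $C'$. Suppose that $C'$ contains a line through the origin. Since $z,s\geq0$ on $C'$, the line is spanned by $(e,0,0)$ for some $e$, which we take of length $2\sqrt d$. The points $(\pm e,1,1)$ are then interior to $C'$, so they lie in $C_k$ for large $k$. This contradicts \eqref{eq:john}.

Thus $C'$ is proper, and Theorem \ref{thm:benzecri} gives $C'=C(h)$ for a model $h$. For large $k$, the point $(y,1,s)$ lies in $C_k$ if $s>h(y)$, and lies outside $C_k$ if $s<h(y)$. So $h_k\to h$ pointwise. The other assertions follow from convexity, since $h$ is $C^1$ and has compact sublevel sets.
\end{proof}

\subsection{Covering by sections}

Put $\mu=\MA(h_0)$, and let $\Sec^*(x,t)$ be the closed set of those $x'$ for which $\Sec(x',t)$ meets $\Sec(x,t)$. In the next two statements, sections are those of $h_0$.

\begin{lemma}\label{lem:doubling}
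For each compact $Q\subset\R^d$ there are $c,t_0>0$ such that $\mu(\Sec^*(x,t))\leq c\,\mu(\Sec(x,t))$ for all $x\in Q$ and $t\leq t_0$.
\end{lemma}

\begin{proof}
Otherwise the ratio of the two measures tends to infinity along some $x_k\in Q$ and $t_k\to0$. By Lemma \ref{lem:compact}, we may assume that the normalized rescalings $h_k$ converge to a model $h$. By \eqref{eq:MAscale}, we can compute the ratio for $h_k$ at $(0,1)$.

The denominator is at least $\MA(h_k)(\operatorname{int}B^d)$. Its lower limit is at least $\MA(h)(\operatorname{int}B^d)$, which is positive because $h$ is strictly convex. The gradients $\nabla h_k$ are locally uniformly bounded. So it suffices to show that the sets $\Sec^*(0,1)$ of the functions $h_k$ are uniformly bounded.

If they are not, then along a subsequence there are $y_k\to y$ and $|x_k'|\to\infty$ with $D_{h_k}(x_k',y_k)\leq1$. By convexity, $D_{h_k}(x',y_k)\leq1$ for all $x'\in[y_k,x_k']$. In the limit we find a unit vector $e$ with $D_h(y+re,y)\leq1$ for all $r>0$. For $\psi(r)=h(y+re)$ this reads $r\psi'(r)\leq\psi(r)-\psi(0)+1$. So $(\psi(r)-\psi(0)+1)/r$ is nonincreasing, which contradicts superlinear growth.
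\end{proof}

\begin{lemma}[Density]\label{lem:density}
Let $E\subset\R^d$ be a Borel set with $\mu(E)>0$, and let $\epsilon>0$. There are $x\in E$ and $t<\epsilon$ such that $\mu(\Sec(x,t)\setminus E)<\epsilon\,\mu(\Sec(x,t))$.
\end{lemma}

\begin{proof}
Choose a compact $Q\subseteq E$ with $\mu(Q)>0$, and take $c,t_0$ from Lemma \ref{lem:doubling}. Choose an open $O\supseteq Q$ with $\mu(O\setminus Q)<\epsilon\mu(Q)/c$. Fix $t<\min(t_0,\epsilon)$ such that $\Sec(x,t)\subseteq O$ for all $x\in Q$.

Take a maximal family of disjoint sections $\Sec(x_i,t)$ with $x_i\in Q$. The family is countable, and by maximality the sets $\Sec^*(x_i,t)$ cover $Q$. Hence
\[
\sum_i\mu(\Sec(x_i,t)\setminus E)\leq\mu(O\setminus Q)<\frac\epsilon c\,\mu(Q)\leq\epsilon\sum_i\mu(\Sec(x_i,t)).
\]
One of the $x_i$ therefore has the required property.
\end{proof}

\section{Divisible bodies}

By a \textbf{pair} we mean two functions $(h,g)$ on $\R^d$ such that $h$ is $C^1$ and strictly convex, and both $g$ and $h-g$ are convex. Then $g$ is also $C^1$.

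We rescale a pair by applying to both functions a rescaling which is normalized for $h$. The result satisfies $0\leq\tilde g\leq\tilde h$. So in either case of Lemma \ref{lem:compact}, a subsequence of the rescaled pairs converges locally uniformly, together with the gradients, to a pair whose first entry is a model. We call this a \textbf{limit} of $(h,g)$ along $(x_k,t_k)$.

\subsection{Summands with constant densities}

A limit of a nontrivial summand may become trivial. The following lemma provides a class of pairs in which this cannot happen.

\begin{lemma}\label{lem:constant}
Suppose that $K$ is decomposable. Then there are a monic polynomial $p$ of degree $d$, not of the form $(\tau+\lambda)^d$, and a pair $(h,g)$ with $h$ a model, such that
\begin{equation}\label{eq:p}
\MA(g+\tau h)=p(\tau)\MA(h)\qquad\text{for all }\tau>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be a nontrivial summand. By Proposition \ref{prop:area}, the vector $\rho=(\rho_1,\dots,\rho_d)$ lies off the curve $\{(\lambda,\lambda^2,\dots,\lambda^d)\}$ on a set of positive $S(K)$-measure. After rotating $K$, this set has positive measure in the hemisphere $\{u_n>0\}$.

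Put $g_0(x)=h_L(x,1)$, and regard $\rho$ as a function of $x\in\R^d$. By \eqref{eq:expand} and \eqref{eq:chart},
\[
\MA(g_0+\tau h_0)=\Bigl(\sum_{j=0}^d\binom dj\tau^{d-j}\rho_j\Bigr)\mu.
\]
Choose a bounded Borel set $E$ of positive $\mu$-measure on which $\rho$ avoids the curve. The support of the image of $\mu|_E$ under $\rho$ contains a point $r\in[0,1]^d$ off the curve. Put $r_0=1$ and $p(\tau)=\sum_j\binom djr_j\tau^{d-j}$.

Apply Lemma \ref{lem:density} to $\{x\in E:|\rho(x)-r|_\infty<1/k\}$ with $\epsilon=1/k$. We obtain $x_k\in E$ and $t_k\to0$ such that the $\mu$-average of $|\rho-r|_\infty$ over $\Sec(x_k,t_k)$ is at most $2/k$. Let $(h_k,g_k)$ be the rescaled pairs, and pass to a subsequence which converges to a limit $(h',g')$. By \eqref{eq:MAscale}, the total variation of $\MA(g_k+\tau h_k)-p(\tau)\MA(h_k)$ on $B^d$ is at most
\[
\frac2k(1+\tau)^d\,\MA(h_k)(\{h_k\leq1\}).
\]
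This tends to zero by the last assertion of Lemma \ref{lem:compact}. So $(h',g')$ satisfies \eqref{eq:p} on the interior of $B^d$.

Finally, let $(h,g)$ be a limit of $(h',g')$ along $(0,1/k)$. The rescaling matrices tend to zero, so \eqref{eq:p} holds for $(h,g)$ on all of $\R^d$.
\end{proof}

\subsection{Cylindrical decompositions}

We call a convex $C^1$ function $f$ \textbf{cylindrical} if the directional derivative $\partial_ef$ is constant for some $e\neq0$.

\begin{proposition}\label{prop:cyl}
If $K$ is decomposable, then some model is a sum of two cylindrical functions.
\end{proposition}

\begin{proof}
Take $p$ from Lemma \ref{lem:constant}. Let $\mathcal P$ be the set of pairs $(h,g)$ which satisfy \eqref{eq:p} and in which $h$ is a model. It is nonempty and closed under taking limits. If $g-\lambda h$ were affine for a pair in $\mathcal P$, we would have $p(\tau)=(\tau+\lambda)^d$. So this never occurs.

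For fixed real numbers $\alpha,\beta$, we follow the combination $f=\alpha g+\beta h$ through successive limits. If $f$ is convex, it stays convex. If $f$ is cylindrical in direction $e$, then its rescalings have zero derivative along $A_k^{-1}e$. Taking a limit of these directions shows that $f$ stays cylindrical.

We claim that if $f$ is convex, but $f-\epsilon h$ is not convex for any $\epsilon>0$, then $f$ becomes cylindrical after two suitable limits. Choose $x_k,y_k$ with $D_f(x_k,y_k)<D_h(x_k,y_k)/k$, and rescale at $(x_k,t_k)$ with $t_k=D_h(x_k,y_k)$. The points $v_k=A_k^{-1}(y_k-x_k)$ satisfy $h_k(v_k)=1$ and $f_k(v_k)<1/k$. By Lemma \ref{lem:compact}, we may assume $v_k\to v\neq0$. In the limit, $f$ is nonnegative and vanishes on $[0,v]$.

Now take a limit of this new pair along $(v/2,1/k)$, with rescaling matrices $A_k'\to0$. The rescalings of $f$ vanish on the segments with endpoints $\pm(A_k')^{-1}v/2$, whose lengths tend to infinity. So the limit of $f$ vanishes on a line. A finite convex function which vanishes on a line is constant along every parallel line. This proves the claim.

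Start from any pair in $\mathcal P$, and let $m_-\in[0,1]$ be the largest number for which $g-m_-h$ is convex. By the claim, we reach a pair in $\mathcal P$ for which $g-m_-h$ is cylindrical. For this pair, let $m_+\in[0,1]$ be the least number for which $m_+h-g$ is convex. Then $m_+\geq m_-$. Equality would make $g-m_-h$ affine, so $m_+>m_-$. Applying the claim again, we reach a pair for which $g-m_-h$ and $m_+h-g$ are both cylindrical. Their sum is $(m_+-m_-)h$.
\end{proof}

\begin{proposition}\label{prop:nocyl}
No model is a sum of two cylindrical functions.
\end{proposition}

\begin{proof}
Suppose that $h=f+f'$ is a model, with $f$ and $f'$ cylindrical in directions $e$ and $e'$. These directions are independent because $h$ is strictly convex. Identify $y\in\R^d$ with $(y,0,0)\in V$, and put $U=\operatorname{span}(e,o)$ and $U'=\operatorname{span}(e',o)$.

By Theorems \ref{thm:benoist} and \ref{thm:lox}, some $\gamma\in\mathrm{SL}(V)$ preserves $C(h)$ and has eigenvalues $\lambda_0>\dots>\lambda_{d+1}>0$. Let $v_0,\dots,v_{d+1}$ be its eigenvectors and $\xi_0,\dots,\xi_{d+1}$ the dual basis. Put $F=\operatorname{span}(v_0,\dots,v_{d-1})$, which has codimension two. We may assume that
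\begin{equation}\label{eq:generic}
v_0\notin\{z=0\},\qquad F\cap U=F\cap U'=0.
\end{equation}
Indeed, each of these three conditions, applied to the conjugate $\delta\gamma\delta^{-1}$, defines a nonempty Zariski open set of $\delta\in\mathrm{SL}(V)$. Since $\mathrm{SL}(V)$ is irreducible, the symmetry group of $C(h)$ meets the intersection of the three sets.

For $q\in C(h)$, iterating $\gamma$ and $\gamma^{-1}$ shows that $\xi_0(q)v_0$ and $\xi_{d+1}(q)v_{d+1}$ lie in $C(h)$. As $C(h)$ is proper, we can choose signs so that $v_0,v_{d+1}\in C(h)$ and $\xi_{d+1}\geq0$ on $C(h)$. Thus $T=\ker\xi_{d+1}$ is the supporting hyperplane at $v_0$. By \eqref{eq:generic}, we can scale $v_0$ to have the form $(x,1,h(x))$.

Rescale $h,f,f'$ at $(x,1)$ with $A=I$, and conjugate $\gamma$ by the corresponding linear map of $V$. That map fixes $o$ and preserves $U$ and $U'$. We now have $v_0=(0,1,0)$ and $T=\{s=0\}$. The functions $f$ and $f'$ are nonnegative, vanish at the origin, and are constant along $e$ and $e'$ respectively. Consequently
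\begin{equation}\label{eq:split}
h(ae+be')=f(be')+f'(ae)\geq f'(ae)=h(ae)\qquad\text{for all }a,b\in\R.
\end{equation}

The subspace $F$ is a hyperplane of $T$, and $e,e'\in T\setminus F$ by \eqref{eq:generic}. So $\xi_d(e)\neq0$, and $F$ contains a vector $w=e+be'$. Since $o\in C(h)\setminus T$, we can scale $v_{d+1}$ so that $\xi_{d+1}(o)=1$.

The map $\Phi=\lambda_0\gamma^{-1}$ preserves $C(h)$ and has eigenvalues $1=\kappa_0<\dots<\kappa_{d+1}$. Fix $R\in\R$, and put $a_k=R\kappa_d^{-k}$ and $s_k=\kappa_{d+1}^{-k}$. Since $w\in F$,
\[
\Phi^k(v_0+a_kw+s_ko)\longrightarrow v_0+v_{d+1}.
\]
The limit is interior to $C(h)$ by strict convexity. So for large $k$ we have $h(a_kw)\leq s_k$, and then $h(a_ke)\leq s_k$ by \eqref{eq:split}. Therefore $C(h)$ contains
\[
\lim_{k\to\infty}\Phi^k(v_0+a_ke+s_ko)=v_0+v_{d+1}+R\,\xi_d(e)\,v_d.
\]
As $R$ is arbitrary, $C(h)$ contains a line. This is a contradiction.
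\end{proof}

\begin{theorem}\label{thm:divisible}
A strictly convex divisible body of dimension $n\geq3$ is decomposable if and only if it is an ellipsoid.
\end{theorem}

\begin{proof}
If the body is not an ellipsoid, it is indecomposable by Propositions \ref{prop:cyl} and \ref{prop:nocyl}. Conversely, $B=L+(-L)$ for any nonspherical body $L$ of constant width one, and decomposability is preserved by affine isomorphisms.
\end{proof}

\section{Summands of positively curved bodies}

For a function $h$ on the unit sphere, put $Q(h)=\nabla^2h+hI$, where $\nabla^2$ is the spherical Hessian. A $C^2$ function is a support function exactly when $Q(h)\geq0$. A body $Z$ is of class $C^2_+$ exactly when $h_Z$ is $C^2$ and $Q(h_Z)>0$ \cite[Section 2.5]{Schneider}.

Fix such a body $Z$, and let $\mathcal X$ be one of the following complete metric spaces:
\begin{itemize}
\item[(a)] all summands of $Z$, or
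\item[(b)] all bodies of constant width one, in which case we take $Z=B$.
\end{itemize}
Let $\mathcal X^\circ$ consist of those $K\in\mathcal X$ for which $h_K$ is $C^2$ and $0<Q(h_K)<Q(h_Z)$.

This subset is dense. To see this, fix a small $\epsilon>0$. Let $T$ average functions over rotations near the identity with a smooth weight, chosen so that $Q(Th_Z)\leq(1+\epsilon)Q(h_Z)$. For $K\in\mathcal X$ we have $0\leq Q(Th_K)\leq Q(Th_Z)$. So $(1-2\epsilon)Th_K+\epsilon h_Z$ is the support function of a member of $\mathcal X^\circ$, and it can be made arbitrarily close to $h_K$.

\subsection{Thin ridges}

For a unit vector $\xi$, let $\xi^\top(u)$ be its orthogonal projection to $u^\perp$, and let $D_\xi=\{u:\frac13<\langle\xi,u\rangle<\frac23\}$. The next lemma presses nearly sharp ridges into a body, along parallels of this band, while changing $Q(h)$ very little on average. Combining such one-directional oscillations with Baire's theorem is a standard method for differential inclusions; see \cite{DM}.

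\begin{lemma}\label{lem:ridges}
Let $K\in\mathcal X^\circ$, and put $H=Q(h_K)$ and $X=H^{-1}\xi^\top$. There are $K_k\in\mathcal X^\circ$ and open $(1/k)$-dense subsets $I_k$ of $(\frac13,\frac23)$ such that, with $H_k=Q(h_{K_k})$,
\[
K_k\to K,\qquad H_k\to H\text{ in }L^1,\qquad \sup_{\langle\xi,u\rangle\in I_k}|H_kX|\to0.
\]
\end{lemma}

\begin{proof}
On $\overline{D_\xi}$ put $a=1/\langle H^{-1}\xi^\top,\xi^\top\rangle$. The form $H-\theta a\,\xi^\top\otimes\xi^\top$ is positive definite for $\theta<1$, and it sends $X$ to $(1-\theta)\xi^\top$. Choose a smooth function $a_k$ with $(1-\frac1k)a<a_k<a$ on $\overline{D_\xi}$.

For any $\epsilon>0$ there is a smooth function $\psi$, compactly supported in $(\frac13,\frac23)$, such that
\[
-1\leq\psi''\leq\epsilon,\qquad |\psi|+|\psi'|\leq\epsilon,\qquad \int|\psi''|\leq\epsilon,
\]
and $\psi''=-1$ on an open $(1/k)$-dense set $I_k$. Indeed, take an even, smooth, compactly supported function with values in $[-1,\epsilon]$, integral zero, and value $-1$ near $0$. It is the second derivative of a compactly supported function $\chi$. Let $\psi$ be a sum of $k$ evenly spaced translates of $\delta^2\chi(\cdot/\delta)$, with $\delta$ small.

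Put $\phi(u)=a_k(u)\psi(\langle\xi,u\rangle)$. Then
\[
Q(\phi)=a_k\psi''\,\xi^\top\otimes\xi^\top+O(\epsilon),
\]
with a constant that depends on $a_k$ but not on $\epsilon$. Define $h_{K_k}=h_K+\phi$ in case (a). Take $\epsilon$ sufficiently small in terms of $k$. Then $0<H_k<Q(h_Z)$, the distance from $K_k$ to $K$ and the norm $\|H_k-H\|_{L^1}$ are at most $1/k$, and $|H_kX|\leq2/k$ wherever $\langle\xi,u\rangle\in I_k$.

In case (b), add $\phi(u)-\phi(-u)$ instead. This preserves the width and agrees with $\phi$ on $D_\xi$. The required bounds on $-D_\xi$ follow from $H_k(-u)=I-H_k(u)$.
\end{proof}

\subsection{Typical summands}

Let $K\in\mathcal X^\circ$ and $H=Q(h_K)$, and let $L$ be a summand of $K$. The homogeneous functions $h_L$ and $h_K-h_L$ are convex, so $h_L$ is $C^{1,1}$ away from the origin. Its Euclidean gradient restricts to a Lipschitz map $x_L$ on the sphere. The differential of $x_L$ is $G=Q(h_L)$, and $0\leq G\leq H$ almost everywhere.

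We say that $L$ is \textbf{$\xi$-aligned} if $GH^{-1}\xi^\top$ is a multiple of $\xi^\top$ almost everywhere on $D_\xi$. For any $K\in\mathcal X$, we say that a summand is \textbf{$\eta$-far} if its distance from $\lambda K+v$ is at least $\eta$ for all $\lambda\in[0,1]$ and $v\in\R^n$.

\begin{lemma}\label{lem:aligned}
Let $\mathcal U\subseteq\mathcal X$ be an open set, each of whose members has an $\eta$-far summand. Let $\xi_1,\dots,\xi_m$ be unit vectors. Then each $K\in\mathcal U\cap\mathcal X^\circ$ has an $\eta$-far summand which is $\xi_i$-aligned for every $i$.
\end{lemma}

\begin{proof}
We induct on $m$. The case $m=0$ is the hypothesis. Apply Lemma \ref{lem:ridges} with $\xi=\xi_m$. For large $k$ we have $K_k\in\mathcal U$, so $K_k$ has an $\eta$-far summand $L_k$ which is $\xi_i$-aligned for $i<m$. By Lemma \ref{lem:limit}, we may assume that $L_k\to L$, and $L$ is then an $\eta$-far summand of $K$.

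Put $G_k=Q(h_{L_k})$. Since $0\leq G_k\leq H_k\leq Q(h_Z)$, the maps $x_{L_k}$ are uniformly Lipschitz. They converge uniformly to $x_L$, and $G_k\to G$ weak-$*$ in $L^\infty$.

For $i<m$, alignment can be written with the adjugate as
\[
\xi_i^\top\wedge G_k\operatorname{adj}(H_k)\xi_i^\top=0\quad\text{on }D_{\xi_i}.
\]
The $H_k$ are uniformly bounded, so $\operatorname{adj}(H_k)\to\operatorname{adj}(H)$ in $L^1$. Hence these identities pass to the limit.

It remains to treat $\xi=\xi_m$. We have $\langle G_kX,X\rangle\leq\langle H_kX,X\rangle$, and the $G_k$ are nonnegative and uniformly bounded. So $G_kX\to0$ essentially uniformly on $\{\langle\xi,u\rangle\in I_k\}$.

Write $\Sigma_t$ for the parallel $\{\langle\xi,u\rangle=t\}$, and fix $t\in(\frac13,\frac23)$. By Fubini's theorem, we can choose $t_k\in I_k$ with $t_k\to t$ such that, almost everywhere on $\Sigma_{t_k}$, the map $x_{L_k}$ has differential $G_k$ and the preceding bound holds. For every smooth vector field $Y$ tangent to the parallels,
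\[
\int_{\Sigma_{t_k}}\langle\partial_Yx_{L_k},X\rangle=\int_{\Sigma_{t_k}}\langle Y,G_kX\rangle\longrightarrow0.
\]
Identify the parallels along meridians. The restrictions of $x_{L_k}$ to $\Sigma_{t_k}$ converge uniformly, with bounded Lipschitz constants, to the restriction of $x_L$ to $\Sigma_t$. Their derivatives therefore converge weak-$*$. Since $X$ and $Y$ are continuous, we obtain $\int_{\Sigma_t}\langle\partial_Yx_L,X\rangle=0$.

This holds for every $t$ and $Y$. So almost everywhere on $D_\xi$, the vector $GX$ is orthogonal to the parallels, and hence is a multiple of $\xi^\top$.
\end{proof}

\begin{theorem}\label{thm:sum}
In both cases (a) and (b), the indecomposable bodies form a residual subset of $\mathcal X$. Consequently $B=K+(-K)$ for an indecomposable body $K$, and every body of class $C^2_+$ is a sum of two indecomposable bodies.
\end{theorem}

\begin{proof}
Let $\mathcal N_\eta$ be the set of members of $\mathcal X$ which have an $\eta$-far summand. It is closed by Lemma \ref{lem:limit}, and every decomposable body in $\mathcal X$ belongs to $\mathcal N_{1/j}$ for some $j$. The members with interior points form an open dense set. So it suffices to show that $\mathcal N_\eta$ has empty interior for $\eta>0$.

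Choose unit vectors $\xi_1,\dots,\xi_m$ with the following property: for each $u$, the vectors $\xi_i^\top(u)$ with $u\in D_{\xi_i}$ include $d+1$ vectors of which any $d$ are independent. This is possible for a single $u$, and the condition is open in $u$, so compactness gives a finite list. A linear map of $u^\perp$ which has $d+1$ such eigenvectors is scalar.

Suppose that $\mathcal N_\eta$ has nonempty interior, and pick $K\in\mathcal X^\circ$ in that interior. Lemma \ref{lem:aligned} gives an $\eta$-far summand $L$ with $G=\lambda(u)H$ almost everywhere. By the area formula, $S(L+\tau K)$ has density
\[
\det(G+\tau H)=(\lambda(u)+\tau)^d\det H
\]
with respect to spherical Lebesgue measure. Thus $\df(L,K)=0$, and $L$ is trivial by Proposition \ref{prop:area}. This is a contradiction.

Case (b) now gives the decomposition of the ball. In case (a), the map $h_K\mapsto h_Z-h_K$ is an isometric involution of $\mathcal X$. A residual set meets its image under this map, and any point of the intersection gives the required decomposition of $Z$.
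\end{proof}

\section{Connections and applications}

\subsection{A body from a reflection group}

\begin{theorem}\label{thm:example}
Let $W$ be the group generated by \eqref{eq:moves}. Then
\[
K_W=\{x\in\R^4:x_1+x_2+x_3+x_4=1,\ wx\geq0\text{ for all }w\in W\}
\]
is a smooth, strictly convex, indecomposable body of dimension three.
\end{theorem}

\begin{proof}
The generators are the reflections $\sigma_i(x)=x-(Ax)_ie_i$ of the generalized Cartan matrix
\[
A=\begin{pmatrix}2&-2&0&-1\\-1&2&-1&0\\0&-1&2&-1\\-1&0&-1&2\end{pmatrix},\qquad\det A=-4.
\]
Their fixed hyperplanes bound the simplicial cone $P=\{x:Ax\leq0\}$, which is spanned by
\[
(1,1,1,1),\quad(7,4,5,6),\quad(3,2,1,2),\quad(5,4,3,2).
\]

The Tits--Vinberg theorem \cite{Vinberg} says that $W$ is a discrete Coxeter group, with the order $m_{ij}$ of $\sigma_i\sigma_j$ given by $A_{ij}A_{ji}=4\cos^2(\pi/m_{ij})$. It also says that $\bigcup_wwP$ is a convex cone, whose interior consists of its points with finite stabilizer, and that the stabilizer of a point of $P$ is generated by the $\sigma_i$ fixing that point.

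Here the Coxeter diagram is a cycle with labels $4,3,3,3$. Deleting any node leaves a diagram of finite type $A_3$ or $B_3$. So $\bigcup_ww(P\setminus\{0\})$ is an open convex cone. Moreover $wx-x\geq0$ for all $x\in P$ and $w\in W$ \cite[Proposition 3.12]{Kac}, so this cone lies in the positive orthant. Its cross-section $\Omega$ is therefore contained in $K_W$, and $W$ acts on $\Omega$ cocompactly.

We check that $\Omega$ is the whole interior of $K_W$. The discrete group $W$ acts properly on $\operatorname{int}K_W$, since it preserves the Hilbert metric there. By cocompactness, each point of $\partial\Omega$ is a limit of points $w_kx_k$, with distinct $w_k\in W$ and with $x_k$ in a compact subset of $\Omega$. By properness, such a limit is not in $\operatorname{int}K_W$. Hence $K_W=\overline\Omega$, and $K_W$ is divisible.

The diagram is that of a compact hyperbolic Coxeter tetrahedron \cite{Lanner}, so $W$ is Gromov hyperbolic. By Theorem \ref{thm:benoist}, $K_W$ is smooth and strictly convex.

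If $K_W$ were an ellipsoid, the $\sigma_i$ would preserve a nondegenerate symmetric bilinear form $q$. We would then have $q(e_i,e_i)\neq0$ and $q(e_i,e_i)A_{ij}=2q(e_i,e_j)$, which forces
\[
A_{12}A_{23}A_{34}A_{41}=A_{21}A_{32}A_{43}A_{14}.
\]
The two sides are $2$ and $1$. So $K_W$ is not an ellipsoid, and Theorem \ref{thm:divisible} applies.
\end{proof}

\subsection{Characterizations of ellipsoids}

It is classical that a strictly convex divisible body with sufficiently regular boundary is an ellipsoid \cite{Benz,BenI}. A $C^{1,1}$ boundary provides one particular summand, namely a ball. Theorem \ref{thm:divisible} shows that for $n\geq3$ any nontrivial summand already forces the same conclusion. The bound on $n$ cannot be lowered, because every strictly convex planar body is decomposable.

The hypotheses of Theorem \ref{thm:divisible} are also preserved by projective maps and by duality. So every bounded projective image of $K_W$, and the polar of $K_W$ about any interior point, is again smooth, strictly convex, and indecomposable.

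\end{document}
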